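\documentclass[a4paper,12pt]{article}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Multiple Non-radial Positive Solutions for Coupled Schr\"odinger Equations without Exchange Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two repulsively coupled cubic Schr\"odinger equations on a disc or an annulus, with arbitrary frequencies $\lambda_1,\lambda_2\ge0$ and self-interaction constants $\mu_1,\mu_2>0$. For every coupling constant $\beta<-\sqrt{\mu_1\mu_2}$ and every dihedral group, we obtain infinitely many invariant non-radial positive solutions, with a lower bound for the number of their energy levels. The range of $\beta$ is optimal up to its endpoint. No symmetry between the two equations is assumed.
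\end{abstract}

\section{Introduction}
This paper concerns positive solutions of the system
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^3+\beta uv^2&\text{in }\Omega,\\
-\Delta v+\lambda_2v=\mu_2v^3+\beta u^2v&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
They give the standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ of two coupled nonlinear Schr\"odinger equations, a model for light beams in Kerr media \cite{AA} and for mixtures of Bose--Einstein condensates \cite{EGBB}. We consider the repulsive case $\beta<0$. The two components describe different beams or species, so the model gives no reason for their coefficients to agree.

The system has been studied intensively since the work of Lin and Wei \cite{LW}. Dancer, Wei and Weth \cite{DWW} proved that on a smooth bounded domain of dimension at most three the positive solutions are a priori bounded if $\beta>-\sqrt{\mu_1\mu_2}$. For $\beta\le-\sqrt{\mu_1\mu_2}$ they found an unbounded sequence of positive solutions, provided that $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$; see also \cite{WW08,TiW}. Under this proviso the exchange $(u,v)\mapsto(v,u)$ preserves the energy, and an index theory applies. Combining the exchange with rotations, Wei and Weth \cite{WW07} obtained non-radial solutions in the whole space. Huang, Li and Wang \cite{HLW} then obtained, on balls and annuli, infinitely many non-radial positive solutions in each class of rotational symmetry. Their theorem allows more components, but it too requires a permutation symmetry of the coefficients.

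Much less is known without such a symmetry. For $\lambda_1=\lambda_2$, Bartsch, Dancer and Wang \cite{BDW} found infinitely many \emph{radial} positive solutions by bifurcation, using a nodal property of the radial equations. Radial solutions with many layers exist as $\beta\to-\infty$ \cite{TV}, and least energy solutions are non-radial for large $|\beta|$ \cite{TaW}. In the whole space, non-radial solutions with distant peaks have been constructed with the help of potentials \cite{LWW,HLWW} or in the limit of strong competition \cite{EFPV}. To our knowledge, on a bounded domain and for a fixed $\beta$, infinitely many non-radial positive solutions of \eqref{eq:main} have been found only when the two equations have the same coefficients. The difficulty resembles that of superlinear scalar equations without oddness. When $\mu_1\ne\mu_2$ the symmetry is broken at leading order, so perturbation from symmetry \cite{BL} does not apply. For the scalar problem see \cite{MP} and the general result announced in \cite{LL}; neither is used here.

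We remove the symmetry assumption in the plane. Throughout, $\Omega\subset\R^2$ is a disc or an annulus centred at the origin, with radii $0\le r_0<r_1$, where $r_0=0$ means the disc. We assume only that
\begin{equation}\label{eq:hyp}
\lambda_1,\lambda_2\ge0,\qquad\mu_1,\mu_2>0,\qquad\beta<-\sqrt{\mu_1\mu_2}.
\end{equation}
The energy of a positive solution is
\[
E(u,v)=\frac12\int_\Omega\big(|\nabla u|^2+|\nabla v|^2+\lambda_1u^2+\lambda_2v^2\big)-\frac14\int_\Omega\big(\mu_1u^4+\mu_2v^4+2\beta u^2v^2\big).
\]
Let $D_k$ be the group generated by the rotation through $2\pi/k$ and the reflection in the $x_1$-axis.

\begin{theorem}\label{th:main}
Assume \eqref{eq:hyp}. There is a constant $C$, depending only on $\Omega$ and the coefficients, with the following property. For every integer $k\ge1$ and every $c\ge Ck^4$, the energies of the $D_k$-invariant non-radial positive solutions of \eqref{eq:main} take at least $C^{-1}(c/k)^{1/3}$ different values in $[c,2c]$.
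\end{theorem}

\begin{corollary}\label{co:main}
Assume \eqref{eq:hyp}. For every $k\ge1$, problem \eqref{eq:main} has an unbounded sequence of positive solutions, with distinct energies, whose two components are $D_k$-invariant and non-radial. Infinitely many different minimal angular periods occur among the positive solutions.
\end{corollary}

\begin{remark}
By the a priori bounds of \cite{DWW}, these conclusions fail for every $\beta>-\sqrt{\mu_1\mu_2}$. So on discs and annuli the value $-\sqrt{\mu_1\mu_2}$ is the exact threshold for all choices of the other coefficients. We do not treat the threshold value itself, nor dimension three; see Section~\ref{sec:ext}.
\end{remark}

The proof requires a description of the radial solutions.

\begin{theorem}\label{th:radial}
Assume \eqref{eq:hyp}. Problem \eqref{eq:main} has radial positive solutions of arbitrarily large energy. There is a finite union of arithmetic progressions, with a common difference, whose distance from $E(u,v)^{1/4}$ tends to zero along every sequence of radial positive solutions with $E(u,v)\to\infty$.
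\end{theorem}

This in turn rests on a classification for the limit system
\begin{equation}\label{eq:line}
-u''=\mu_1u^3+\beta uv^2,\qquad-v''=\mu_2v^3+\beta u^2v\qquad\text{on }\R.
\end{equation}

\begin{theorem}\label{th:line}
Let $\mu_1,\mu_2>0$ and $\beta<-\sqrt{\mu_1\mu_2}$. System \eqref{eq:line} has an even positive periodic solution $\gamma$ such that every nonzero nonnegative solution on $\R$ equals $h\gamma(ht+\theta)$ for some $h>0$ and $\theta\in\R$. The orbit of $\gamma$ is hyperbolic within its energy level.
\end{theorem}

Theorem~\ref{th:main} comes from a comparison of two scales. Near the level $c$, the radial critical values leave gaps of length comparable to $c^{3/4}$, and in many of these gaps the radial sublevel sets have nontrivial homology. By Smith theory the $D_k$-invariant sublevel sets have nontrivial homology there too. But such a set can be contracted by raising the level by only $O(k^{1/3}c^{2/3})$. The gaps must therefore contain many non-radial critical values. The idea of playing a Smith inequality against an upper bound for the lifetime of homology classes comes from Shelukhin's work on the Hofer--Zehnder conjecture \cite{Sh}. The weighted difference of the components used in Section~\ref{sec:top} is taken from \cite{BDW}.

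Section~\ref{sec:mult} deduces Theorem~\ref{th:main} from a statement about the radial problem, Proposition~\ref{pr:window}. Theorem~\ref{th:line} is proved in Section~\ref{sec:line}. Section~\ref{sec:rad} describes the radial solutions of large energy, and Section~\ref{sec:top} completes the proofs of Proposition~\ref{pr:window} and Theorem~\ref{th:radial}. Section~\ref{sec:ext} contains an extension and the remaining questions.

\section{Multiple Non-radial Positive Solutions}\label{sec:mult}
\subsection{The Variational Framework}
Put $b=-\beta$ and
\[
F(u,v)=\frac{\mu_1}4(u^+)^4+\frac{\mu_2}4(v^+)^4-\frac b2u^2v^2.
\]
For $U=(u,v)\in\M=(H_0^1(\Omega))^2$ let
\[
\|U\|^2=\int_\Omega|\nabla U|^2+\lambda_1u^2+\lambda_2v^2,\qquad\Phi(U)=\int_\Omega F(U),\qquad E(U)=\tfrac12\|U\|^2-\Phi(U).
\]
Testing with the negative parts shows that critical points of $E$ are nonnegative. Each component is then positive or identically zero. Positive solutions of a single equation are a priori bounded \cite{GS}. Hence every critical point of sufficiently large energy is a positive solution of \eqref{eq:main}.

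Let $\M_k$ and $\M_\rad$ be the subspaces of $D_k$-invariant and of radial pairs. By symmetric criticality, critical points of $E$ on these subspaces are critical points on $\M$. The Nehari manifold
\[
\N=\{U\ne0:\|U\|^2=4\Phi(U)\}
\]
is a natural constraint, and $E=\frac14\|U\|^2=\Phi$ on $\N$. If $\Phi(U)>0$, the ray through $U$ meets $\N$ once, at the level
\[
\Ray(U)=\max_{s>0}E(sU)=\frac{\|U\|^4}{16\,\Phi(U)}.
\]
For a subspace $V$ write $\N^c(V)=\{U\in\N\cap V:E(U)\le c\}$. If $V$ has finite dimension and $c$ is a regular value, this is a compact manifold with boundary.

Let $V^m$ consist of the pairs of linear combinations of Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $m$. The orthogonal projection $\Pi_m$ onto $V^m$ commutes with $O(2)$. Put $V_k^m=V^m\cap\M_k$ and $V_\rad^m=V^m\cap\M_\rad$. Homology is taken with coefficients in $\Z_2$.

\begin{lemma}\label{lm:gal}
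If a compact interval contains no critical value of $E$ on $\M_k$, then for large $m$ it contains none of $E$ on $V_k^m$. The same holds for $\M_\rad$ and $V_\rad^m$.
\end{lemma}
\begin{proof}
A critical point $U_m$ on $V_k^m$ satisfies $\|U_m\|^2=4E(U_m)$ and $U_m=\Pi_m\nabla\Phi(U_m)$. Since $\nabla\Phi$ is compact, a sequence of such points with bounded energy has a subsequence converging to a critical point on $\M_k$. The radial case is identical.
\end{proof}

\subsection{Contraction and Smith Theory}
\begin{lemma}\label{lm:contract}
There is $C_1$ such that the following holds for all $k\ge1$, $c\ge C_1k^4$ and $\delta\ge C_1k^{1/3}c^{2/3}$. If $[c,c+\delta]$ contains no critical value of $E$ on $\M_k$, then $\N^c(V_k^m)$ is contractible for all large $m$.
\end{lemma}
\begin{proof}
Let $\eps=(k/c)^{1/3}$, so that $k\eps\le C_1^{-1/3}$ is small. For $0\le s\le\eps$, let $\Psi_s$ be the map of $\Omega\cap\{|x|<r_1-s\}$ onto $\Omega$ that preserves the polar angle and satisfies
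\[
|\Psi_s(x)|^2-r_0^2=\nu_s(|x|^2-r_0^2)
\]
for the appropriate constant $\nu_s=1+O(s)$. Its Jacobian is the constant $\nu_s$, and $D\Psi_s=I+O(s)$. Let $U_s$ be $U\circ\Psi_s$, extended by zero. Then $\Phi(U_s)=\Phi(U)/\nu_s$, and so $\Ray(U_s)\le(1+Cs)\Ray(U)$ whenever $\Phi(U)>0$.

In the vacated ring place $k$ disjoint discs of radius $\eps/2$, centred at the points $(r_1-\eps/2)e^{2\pi il/k}$. Let $w$ be the sum of rescaled copies of one fixed nonnegative radial bump, one in each disc. Then $W=(w,0)\in\M_k$ and $\Ray(W)\le Ck\eps^{-2}$. The supports of $U_\eps$ and $W$ are disjoint. For $U\in\N^c(\M_k)$ and $0\le s\le1$ it follows that
\[
\Ray\big((1-s)U_\eps+sW\big)\le\Ray(U_\eps)+\Ray(W)\le c+Ck^{1/3}c^{2/3}\le c+\delta-1,
\]
if $C_1$ is large. So $\N^c(\M_k)$ can be contracted to $W$ inside the cone
\[
\{U\in\M_k:\Phi(U)>0,\ \Ray(U)\le c+\delta-1\}.
\]
We have $\|\Pi_mU\|\le\|U\|$, and $|\Phi(\Pi_mU)-\Phi(U)|\le o(1)\|U\|^4$ uniformly in $U$ by the compact embedding into $L^4$. For large $m$, therefore, $\Pi_m$ maps this cone into $\{\Phi>0,\ \Ray\le c+\delta\}$. Projecting along rays onto $\N$, we find that the inclusion $\N^c(V_k^m)\subset\N^{c+\delta}(V_k^m)$ is homotopic to a constant. By Lemma~\ref{lm:gal} this inclusion is also a homotopy equivalence.
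\end{proof}

We use Smith's theorem in the following form \cite[Chapter III]{Br}: if $\Z_2$ acts differentiably on a compact acyclic manifold with boundary, then the fixed point set is acyclic.

\begin{lemma}\label{lm:smith}
If $c$ is a regular value of $E$ on $V_k^m$ and $\N^c(V_k^m)$ is acyclic, then $\N^c(V_\rad^m)$ is acyclic.
\end{lemma}
\begin{proof}
The group $D_{2k}/D_k\cong\Z_2$ acts on $\N^c(V_k^m)$ with fixed point set $\N^c(V_{2k}^m)$, which is therefore acyclic. By induction, $\N^c(V_{2^lk}^m)$ is acyclic for all $l$. Once $2^lk$ exceeds every angular frequency occurring in $V^m$, we have $V_{2^lk}^m=V_\rad^m$.
\end{proof}

\subsection{Multiplicity Result}
The following proposition is proved in Section~\ref{sec:top}.

\begin{proposition}\label{pr:window}
There is $C_2$ such that every interval $[c,c+C_2c^{3/4}]$ with $c\ge C_2$ contains numbers $c_0<c_1<c_2<c_3$ with these properties.
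\begin{enumerate}
\item[(a)] The intervals $[c_0,c_1]$ and $[c_2,c_3]$ have length at least $c^{3/4}/C_2$ and contain no critical value of $E$ on $\M_\rad$.
\item[(b)] $H_*\big(\N^{c_2}(V_\rad^m),\N^{c_1}(V_\rad^m)\big)\ne0$ for all large $m$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $c\ge Ck^4$ with $C$ large, and put $\delta=C_1k^{1/3}(2c)^{2/3}$. The ratio $\delta/c^{3/4}$ is a constant times $(k^4/c)^{1/12}$, so it is small. Consider a quadruple from Proposition~\ref{pr:window} that lies in $[c,2c]$.

Suppose that both $[c_0,c_1]$ and $[c_2,c_3]$ contain a closed subinterval of length $\delta$ free of critical values of $E$ on $\M_k$. By Lemmas~\ref{lm:contract} and~\ref{lm:smith}, for large $m$ the set $\N^{c'}(V_\rad^m)$ is acyclic for one level $c'$ in each of the two intervals. By (a) and Lemma~\ref{lm:gal}, the sets $\N^{c_1}(V_\rad^m)$ and $\N^{c_2}(V_\rad^m)$ are then acyclic. This contradicts (b).

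So in one of the two intervals every closed subinterval of length $\delta$ contains a critical value of $E$ on $\M_k$. This gives at least $c^{3/4}/(4C_2\delta)$ different critical values. They belong to positive solutions, and by (a) these solutions are non-radial. The number of disjoint intervals of the kind in Proposition~\ref{pr:window} that fit in $[c,2c]$ is at least a constant times $c^{1/4}$. In total we obtain at least a constant times $c/\delta$ values, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
If one component of a positive solution is radial, its equation shows that the other is radial too. A non-radial $D_k$-invariant solution has minimal angular period $2\pi/k'$ for some multiple $k'$ of $k$. Both assertions now follow from Theorem~\ref{th:main}.
\end{proof}

\section{The System on the Line}\label{sec:line}
\subsection{A Keller--Osserman Estimate}
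Let $\R_+^2$ be the closed first quadrant. For $Y=(u,v)$ and a diagonal matrix $A(t)$ we consider
\begin{equation}\label{eq:A}
Y''+\nabla F(Y)=A(t)Y,\qquad\Ham=\tfrac12|Y'|^2+F(Y)-\tfrac12AY\cdot Y.
\end{equation}
For $A=0$ and $Y\in\R_+^2$ this is \eqref{eq:line}. Put
\[
\tilde u=\sqrt{\mu_1+b}\,u,\qquad\tilde v=\sqrt{\mu_2+b}\,v,\qquad p=\frac b{\mu_1+b},\qquad q=\frac b{\mu_2+b}.
\]
Then $p,q<1<p+q$, since $b^2>\mu_1\mu_2$. The linear function $S(Y)=p\tilde u+q\tilde v$ is comparable to $|Y|$ on $\R_+^2$.

\begin{lemma}\label{lm:KO}
There are $\eta,C>0$ with the following property. Let $Y\colon I\to\R_+^2$ solve \eqref{eq:A} on an interval $I$, and let $\alpha>0$. At any point where $|A|\le\alpha^2$, $\Ham\le\alpha^4$ and $S(Y)\ge C\alpha$, we have $S(Y)''\ge\eta S(Y)^3$. If the first two inequalities hold on all of $I$, then
\[
|Y(t)|\le C\big(\alpha+\operatorname{dist}(t,\partial I)^{-1}\big).
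\]
\end{lemma}
\begin{proof}
Let $M_i=p\tilde u^i+q\tilde v^i$. On $\R_+^2$ we have $4bF=M_4-M_2^2$ and $-S(\nabla F)=M_1M_2-M_3$. If $Y\ne0$ and $F(Y)\le0$, the Cauchy--Schwarz inequality gives
\[
M_3^2\le M_2M_4\le M_2^3\le M_1M_2M_3.
\]
Equality in the last step forces $\tilde u=\tilde v$ or $\tilde u\tilde v=0$. In those cases $M_4\ne M_2^2$, because none of $p$, $q$, $p+q$ equals $1$. Hence $-S(\nabla F(Y))>0$.

By homogeneity and compactness there is $\eta>0$ such that $-S(\nabla F)\ge2\eta S^3$ whenever $F\le\eta S^4$. Since $F(Y)\le\alpha^4+\alpha^2|Y|^2$, the first assertion follows. For the second, compare $S(Y)$ on $(t_1,t_2)\Subset I$ with the supersolution $C\big(\alpha+(t-t_1)^{-1}+(t_2-t)^{-1}\big)$.
\end{proof}

\subsection{A Convex Periodic Orbit}
Write $\zeta=v/u$, $\zeta_1=\sqrt{\mu_1/b}$ and $\zeta_2=\sqrt{b/\mu_2}$, so that $\zeta_1<\zeta_2$. For a positive solution of \eqref{eq:line}, $u''$ has the sign of $\zeta-\zeta_1$, and $v''$ has the sign of $\zeta_2-\zeta$.

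\begin{lemma}\label{lm:gamma}
System \eqref{eq:line} has an even positive solution $\gamma=(u,v)$ with $\Ham=1$ and minimal period $T$, such that
\[
u'<0<v'\ \text{ on }(0,T/2),\qquad\zeta(0)<\zeta_1<\zeta_2<\zeta(T/2).
\]
The slope $\sigma=-v'/u'$ extends to a positive analytic $T$-periodic function, and $\sigma'>0$ on $(0,T/2)$.
\end{lemma}
\begin{proof}
For $0<s<\zeta_1$, solve \eqref{eq:line} with $Y(0)=(1,s)$ and $Y'(0)=0$. Let $(0,t_*)$ be the maximal interval on which $u>0$ and $u'<0<v'$. There $\zeta$ increases, and $Y$ is bounded because $u\le1$ and $F(Y)\le F(1,s)$. As $\nabla F$ has no zero in $\R_+^2\setminus\{0\}$, we have $t_*<\infty$.

If $u(t_*)=0$, then $u'(t_*)<0$ by uniqueness. If $u'(t_*)=0$, then $\zeta$ has passed $\zeta_1$, so $u''(t_*)>0$. If $v'(t_*)=0$, then $\zeta$ has passed $\zeta_2$, so $v''(t_*)<0$. Therefore the disjoint sets
\[
\{s:u'(t_*)<0\}\qquad\text{and}\qquad\{s:u'(t_*)=0<v'(t_*)\}
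\]
are open. The first contains all small $s$, because the solution with $s=0$ decreases to a simple zero of $u$. The second contains all $s$ near $\zeta_1$, because the solution with $s=\zeta_1$ has $u'>0$ and $v''>0$ for small $t>0$. Hence $Y'(t_*)=0$ for some $s$. By reflection this solution is even and periodic. Over a period $\int|Y'|^2=4\int F(Y)$, so $\Ham>0$, and we rescale to $\Ham=1$. The zeros of $u'$ and $v'$ are common and simple, so $\sigma$ is positive and analytic.

Let $D=(u')^2\sigma'=u''v'-u'v''$, which vanishes at $0$ and $T/2$. Differentiating \eqref{eq:line} gives, on $(0,T/2)$,
\[
D'=uv|u'|v'\,G,\qquad G=(b+3\mu_1)\zeta^{-1}-(b+3\mu_2)\zeta+2b(\sigma-\sigma^{-1}).
\]
Note that $G'<0$ wherever $\sigma'\le0$. On a maximal interval where $D<0$, the function $D'$ would be negative at some point and positive at a later one, which is impossible as $G$ decreases there. Thus $D\ge0$. At an interior zero of $D$ we would have $G=0$ and $G'<0$, hence $D''<0$, which is again impossible.
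\end{proof}

Let $e=(-1,\sigma)/\sqrt{1+\sigma^2}$ and $\nu=(\sigma,1)/\sqrt{1+\sigma^2}$, and write $\gamma'=\alpha e$. Then
\[
e'=\kappa\alpha\nu,\qquad\nu'=-\kappa\alpha e,\qquad\kappa=-\frac{\sigma'}{u'(1+\sigma^2)^{3/2}}.
\]
The curvature $\kappa$ is analytic, even and $T$-periodic, and it is positive on $(0,T/2)$.

\subsection{Uniqueness and Hyperbolicity}
\begin{proof}[Proof of Theorem~\ref{th:line}]
\emph{Step 1: a barrier.} Extend the arc $\gamma([0,T/2])$ by its two tangent segments until it meets the axes. This gives a convex $C^1$ curve. Let $\ell$ be the function on $\R_+^2$ that is homogeneous of degree one and equals $1$ on the curve. It is smooth in the middle sector $\zeta(0)<\zeta<\zeta(T/2)$ and linear in each of the two outer sectors. In the interior of the outer sectors,
\begin{equation}\label{eq:outer}
F>\ell^4\qquad\text{and}\qquad\nabla\ell\cdot\nabla F>0.
\end{equation}
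By symmetry it suffices to check this for $0<\zeta<\zeta(0)$, where $F_u>0>F_v$. The function $F$ equals $1$ at $\gamma(0)$ and increases along the tangent segment, which gives the first inequality. The quotient
\[
-\frac{F_v}{F_u}=\zeta\,\frac{b-\mu_2\zeta^2}{\mu_1-b\zeta^2}
\]
is strictly increasing on $(0,\zeta_1)$ and equals $\sigma(0)$ at $\zeta(0)$. Since $\nabla\ell$ is a positive multiple of $(\sigma(0),1)$, this gives the second.

\emph{Step 2: uniqueness.} Let $Y\colon\R\to\R_+^2$ be a nonzero solution. By Lemma~\ref{lm:KO}, $\Ham>0$ and $Y$ is bounded. We rescale to $\Ham=1$. Both components are positive: otherwise one vanishes identically, and the other is nonnegative and concave on $\R$, hence zero. Limits of translates of $Y$ are solutions of the same kind. To prove that $\ell(Y)\equiv1$, we may thus assume that the supremum, or the infimum, of $\ell(Y)$ is attained at $t=0$. Call it $\rho$.

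Suppose that $Y(0)=\rho\gamma(s)$ lies in the middle sector. The solution $\tilde Y(t)=\rho\gamma(\rho t+s)$ has $\Ham=\rho^4$ and $\ell(\tilde Y)\equiv\rho$. At $t=0$ it has the same position and acceleration as $Y$, and both velocities are parallel to $e=e(s)$. Hence
\[
\ell(Y)''(0)=D^2\ell[e,e]\,\big(|Y'(0)|^2-|\tilde Y'(0)|^2\big)=2(1-\rho^4)\,D^2\ell[e,e].
\]
Here $D^2\ell[e,e]<0$ because $\kappa(s)>0$. So $\ell(Y)''(0)$ has the sign of $\rho-1$.

If the supremum exceeds $1$, then $F(Y(0))\le1<\rho^4$. By \eqref{eq:outer}, $Y(0)$ lies in the middle sector, and $\ell(Y)''(0)>0$ is a contradiction. Suppose that the infimum is less than $1$. Then $Y(0)$ is not in the middle sector. It is not in the interior of an outer sector either, since there $\ell(Y)''=-\nabla\ell\cdot\nabla F<0$. If it lies on one of the two dividing rays, then $F(Y(0))=\rho^4<1$, so $Y'(0)$ is nonzero and tangent to the level curve. For small $t$ of one sign, $Y$ is then inside an outer sector, where $\ell(Y)$ is strictly concave. As $\ell(Y)'(0)=0$, this produces values below $\rho$.

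Thus $\ell(Y)\equiv1$. By \eqref{eq:outer}, $Y$ moves on the arc. It has the same energy as $\gamma$, so it is a translate of $\gamma$.

\emph{Step 3: hyperbolicity.} Let $J=y\nu+we$ solve $J''+D^2F(\gamma)J=0$. The variation of the energy is the constant
\[
\dot\Ham=\gamma'\cdot J'-\gamma''\cdot J=\alpha w'-\alpha'w-2\kappa\alpha^2y.
\]
With $\omega=\kappa\alpha$, the normal component of the equation is
\[
y''+(F_{\nu\nu}-\omega^2)y+2\omega w'+(\omega'+F_{\nu e})w=0.
\]
The choice $J=\gamma'$ shows that $\omega'+F_{\nu e}=-2\kappa\alpha'$. Consequently
\begin{equation}\label{eq:hill}
y''+(F_{\nu\nu}+3\omega^2)y=-2\kappa\dot\Ham.
\end{equation}
The scaling field $J=\gamma+t\gamma'$ has $\dot\Ham=4$, and its normal component $\gamma\cdot\nu$ is positive and periodic. Test \eqref{eq:hill} for this field against the principal periodic eigenfunction of $-\partial_t^2-F_{\nu\nu}-3\omega^2$. This shows that the principal eigenvalue is positive. So the homogeneous Hill equation has Floquet multipliers $\Lambda^{\pm1}$ with $\Lambda>1$.

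On the three-dimensional space $\{\dot\Ham=0\}$, the map $J\mapsto y$ has kernel $\R\gamma'$ and commutes with translation by $T$. Hence $\Lambda^{\pm1}$ are the multipliers of $\gamma$ in its energy level.
\end{proof}

\section{Radial Solutions of Large Energy}\label{sec:rad}
\subsection{A Change of Variables}
After a dilation, which changes the $\lambda_i$ and multiplies $E$ by a constant, we may assume that $\frac32(r_1^{2/3}-r_0^{2/3})=1$. For a radial $U$ put
\[
t=\tfrac32\big(r^{2/3}-r_0^{2/3}\big)\in(0,1),\qquad Y(t)=r^{1/3}U(r).
\]
The radial system becomes \eqref{eq:A} with $A=r^{2/3}\operatorname{diag}(\lambda_1,\lambda_2)-\frac19r^{-4/3}$. Let $\chi=1$ for the disc and $\chi=0$ for the annulus. Then $A=a(t)-\chi/(4t^2)$ with $a\in C^1[0,1]$.

We call a solution \emph{regular} if $Y(0)=0$ when $\chi=0$, and if it comes from a solution $U$ defined across the centre when $\chi=1$. A regular solution is determined by, and depends differentiably on,
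\[
z(Y)=\lim_{t\to0}t^{\chi/2-1}Y(t)\in\R^2.
\]
For $0\le\tau\le1$ we consider the problem
\begin{equation}\label{eq:tau}
Y''+\nabla F(Y)+\frac\chi{4t^2}Y=\tau a(t)Y,\qquad Y\text{ regular},\qquad Y(1)=0.
\end{equation}
This is the radial problem with $\lambda_i$ replaced by $\tau\lambda_i+(1-\tau)(1-\chi)/(9r^2)\ge0$. So its solutions are nonnegative, and $\tau=1$ is the original problem.

For $L>0$ let $Y_L(t)=L^{-1}Y(t/L)$. This function solves \eqref{eq:A} on $(0,L)$ with
\[
A_L(t)=\tau L^{-2}a(t/L)-\frac\chi{4t^2}.
\]
For any radial $U\in\N$ we have
\begin{equation}\label{eq:energy}
E(U)=2\pi L^3\int_0^LF(Y_L)\,dt.
\end{equation}
Along a solution of \eqref{eq:A} with $A=A_L$ we have $\Ham'=-\frac12A_L'Y\cdot Y$. If $|Y|\le M$ on $[t,t']\subset(0,L]$, it follows that
\begin{equation}\label{eq:H}
|\Ham(t)-\Ham(t')|\le CM^2(t^{-2}+L^{-2}).
\end{equation}
We shall also use the identity
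\begin{equation}\label{eq:poho}
\big(t\Ham-\tfrac12Y\cdot Y'\big)'=3F(Y)-\big(A_L+\tfrac t2A_L'\big)Y\cdot Y=3F(Y)+O(L^{-2})|Y|^2.
\end{equation}
For a regular solution, $t\Ham-\frac12Y\cdot Y'\to0$ as $t\to0$.

\subsection{The Limit Profiles}
Take an analytic hypersurface in phase space transversal to the orbit of $\gamma$. By Theorem~\ref{th:line} it has analytic coordinates $(y,e)$, with $y=(y^s,y^u)$ and $e=\frac12|Y'|^2+F(Y)-1$, such that the rescaled periodic orbits pass through $\{y=0\}$ and the linearized return map in $y$ is $B=\operatorname{diag}(\Lambda^{-1},\Lambda)$. If a solution of \eqref{eq:A} stays near the orbit and $A$ is small, its successive crossings, at times $t_i$, satisfy
\begin{equation}\label{eq:return}
\begin{aligned}
y_{i+1}&=By_i+g_i,\qquad g_i=O\big(|y_i|(|y_i|+|e_i|)+d_i\big),\\
e_{i+1}&=e_i+O(d_i),\\
t_{i+1}&=t_i+T+O(|y_i|+|e_i|+d_i),
\end{aligned}
\end{equation}
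where $d_i=\sup_{[t_i,t_{i+1}]}|A|$.

\begin{lemma}\label{lm:shadow}
For all $M,\eps>0$ there is $R$ with the following property. Let $2R<L\le\infty$, and let $Y\colon[1,L)\to\R_+^2$ solve \eqref{eq:A} with
\[
|Y|\le M,\qquad|A|+|\Ham-1|\le M(t^{-2}+L^{-2}).
\]
Then $\|Y-\gamma(\cdot+\theta)\|_{C^1[R,L-R]}<\eps$ for some $\theta$.
\end{lemma}
\begin{proof}
Let $\eta>0$ be small. By compactness and Theorem~\ref{th:line}, there is $R\ge1/\eta$ such that $(Y,Y')$ is within $\eta$ of the orbit of $\gamma$ on $[R,L-R]$. For the crossings in this interval,
\[
\sum(|e_i|+d_i)\le C\sum(t_i^{-2}+L^{-2})\le C\eta.
\]
Sum the inequalities
\[
|y_{i+1}^s|\le\Lambda^{-1}|y_i^s|+|g_i|,\qquad|y_i^u|\le\Lambda^{-1}\big(|y_{i+1}^u|+|g_i|\big)
\]
over any finite range of indices, and absorb the terms $C\eta|y_i|$. This gives $\sum|y_i|\le C\eta$. Hence $|t_i-t_0-iT|\le C\eta$ for all $i$. The lemma follows on taking $\eta$ small and enlarging $R$ by $2T$.
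\end{proof}

For $\chi\in\{0,1\}$ consider the limit equation
\begin{equation}\label{eq:profile}
Y''+\nabla F(Y)+\frac\chi{4t^2}Y=0,\qquad t>0.
\end{equation}
Along its solutions $\Ham$ is nonincreasing and $F(Y)\le\Ham$. Let $Y_\vartheta$ be the regular solution with $z=(\cos\vartheta,\sin\vartheta)$. Let $\Theta$ be the set of $\vartheta\in[0,\pi/2]$ for which $Y_\vartheta$ is global and nonnegative.

\begin{lemma}\label{lm:global}
The set $\Theta$ is compact, and the solutions $Y_\vartheta$ with $\vartheta\in\Theta$ are uniformly bounded. They satisfy $\Ham(t)=h_\vartheta+O(t^{-2})$ uniformly, where $h_\vartheta$ is positive and continuous on $\Theta$.
\end{lemma}
\begin{proof}
All $Y_\vartheta$ exist and are uniformly bounded on some interval $(0,2t_0]$, and $\Ham\le C$ for $t\ge t_0$. Lemma~\ref{lm:KO} gives the uniform bound for $\vartheta\in\Theta$. Closedness of $\Theta$, the expansion of $\Ham$ and the continuity of $h_\vartheta$ follow.

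If $\chi=0$, then $h_\vartheta=\frac12$. Let $\chi=1$, and suppose that $h_\vartheta\le0$. Put $N(t)=t\sup_{s\ge t}|Y_\vartheta(s)|$. Then $\Ham\le N(t)^2/t^4$ on $[t,\infty)$, and Lemma~\ref{lm:KO} yields
\[
N(2t)\le C\big(1+N(t)^{1/2}\big).
\]
So $N$ is bounded, and $|Y_\vartheta|+t|Y_\vartheta'|\le C/t$ for large $t$. The corresponding function $U=r^{-1/3}Y_\vartheta$ solves $-\Delta U=\nabla F(U)$ in $\R^2$, with $|U|+r|\nabla U|\le C/r$. Pohozaev's identity gives $\int F(U)=0$. Then $\int|\nabla U|^2=4\int F(U)=0$, a contradiction.
\end{proof}

\begin{definition}
A \emph{$\chi$-profile} is a global nonnegative regular solution $P$ of \eqref{eq:profile} with $\Ham(t)\to1$ as $t\to\infty$.
\end{definition}

By Lemma~\ref{lm:global} and scaling, profiles correspond to the elements of $\Theta$. By Lemma~\ref{lm:shadow}, each profile $P$ has a phase $\theta_P\in[0,T)$ such that $P(t)-\gamma(t+\theta_P)\to0$ in $C^1$ as $t\to\infty$. In particular no component of $P$ vanishes identically. Hence $P$ is positive, and so are both entries of $z(P)$.

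\begin{lemma}\label{lm:finite}
For each $\chi\in\{0,1\}$ there are only finitely many $\chi$-profiles.
\end{lemma}
\begin{proof}
We show that near any $\vartheta_0\in\Theta$ the set $\Theta$ is the zero set of an analytic function. The accumulation points of $\Theta$ then form an open and closed subset of $[0,\pi/2]$. As $0\notin\Theta$, this subset is empty, and $\Theta$ is finite.

Rescale all $Y_\vartheta$ by the one factor that makes $h_{\vartheta_0}=1$. Fix a small $\eta>0$ and a late crossing of $Y_{\vartheta_0}$, with $|y_0|,|e_0|<\eta^2$ and $t_0>\eta^{-2}$. For $\vartheta$ near $\vartheta_0$, the solution $Y_\vartheta$ is positive up to the corresponding crossing, and the data $(y_0,e_0,t_0)$ are analytic in $\vartheta$. Moreover, $\vartheta\in\Theta$ if and only if all later crossings exist and satisfy $\sup_i|y_i|<\eta$. The condition is necessary by Lemmas~\ref{lm:shadow} and~\ref{lm:global}, and sufficient because $\gamma$ is positive.

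With $1/t$ as an extra variable, \eqref{eq:profile} is an autonomous polynomial system near the orbit. So the remainders in \eqref{eq:return} are holomorphic functions of $(y_i,e_i,1/t_i)$ near $0$, and the estimates there hold for complex values with $d_i=|t_i|^{-2}$. Take complex parameters with $|\xi|,|e_0|<\eta^2$ and $\operatorname{Re}t_0>\eta^{-2}$, and a sequence $(y_i)$ in the ball of radius $\eta$ of $\ell^\infty(\mathbb C^2)$. Define $e_i$ and $t_i$ by the last two lines of \eqref{eq:return}. By induction,
\[
\operatorname{Re}t_i\ge\operatorname{Re}t_0+iT/2,\qquad|e_i|\le C\eta^2,\qquad|g_i|\le C\eta^2.
\]
The sequence satisfies the first line of \eqref{eq:return}, with $y_0^s=\xi$, exactly when it is a fixed point of the map
\[
(y_i)\longmapsto\Big(\Lambda^{-i}\xi+\sum_{l<i}\Lambda^{l+1-i}g_l^s,\ -\sum_{l\ge i}\Lambda^{i-l-1}g_l^u\Big)_i.
\]
This map is bounded and has holomorphic coordinates, so it is holomorphic. Its values lie in the ball of radius $C\eta^2$. By Cauchy's estimate it is a contraction on the ball of radius $\eta/2$. It therefore has a unique fixed point, which depends holomorphically on $(\xi,e_0,t_0)$. Thus $\vartheta\in\Theta$ is equivalent to an equation $y_0^u=\psi(y_0^s,e_0,t_0)$ with $\psi$ analytic.
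\end{proof}

\subsection{Asymptotic Behaviour}
For a nonzero solution $Y$ of \eqref{eq:tau}, define $L=L(Y)$ by $|Y'(1)|^2=2L^4$. Then $Y_L$ has $\Ham(L)=1$. For a $\chi$-profile $P$, a $0$-profile $Q$ and $j\in\Z$, put
\[
L_j=L_j(P,Q)=jT-\theta_P-\theta_Q.
\]

\begin{proposition}\label{pr:asym}
As $\max|Y|\to\infty$, the following holds uniformly for the solutions of \eqref{eq:tau} with $0\le\tau\le1$. The numbers $L$ and $\max|Y|$ are comparable, and there are $P$, $Q$ and $j$ such that
\[
|L-L_j|+|z(Y_L)-z(P)|+\|Y_L-P\|_{C^1[1,2L/3]}+\|Y_L(L-\cdot)-Q\|_{C^1[0,2L/3]}\to0.
\]
For $\tau=1$, the energy is $E=\frac{2\pi}3L^4+O(L^2)$.
\end{proposition}
\begin{proof}
Take a sequence with $N=\max|Y|\to\infty$, and put $Z=Y_N$, so that $\max|Z|=1$. Near a Dirichlet end $Z''$ is bounded, and hence so is $Z'$. At the centre of the disc, the function $U=r^{-1/3}Z$ satisfies $|\Delta U|\le C/r$, so $U$ is uniformly Lipschitz there. In both cases $z(Z)$ and $Z'(N)$ are bounded. Thus $\Ham(N)=(L/N)^4\le C$.

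Suppose that $\Ham(N)\to0$. By \eqref{eq:H}, $|\Ham(t)|\le Ct^{-2}+o(1)$. At a maximum point $t$ of $S(Z)$ with $t\ge1$, Lemma~\ref{lm:KO} gives $S(Z)\le Ct^{-1/2}+o(1)$. So these maximum points stay bounded. A subsequence of $Z$ then converges to a nonzero global nonnegative regular solution of \eqref{eq:profile} with $\Ham(\infty)=0$. This contradicts Lemma~\ref{lm:global}. Hence $L$ and $N$ are comparable.

It follows that $Y_L$ is uniformly bounded, with $\Ham=1+O(t^{-2}+L^{-2})$. Along a subsequence, $Y_L$ converges locally to a $\chi$-profile $P$, and $Y_L(L-\cdot)$ converges locally to a $0$-profile $Q$. By Lemma~\ref{lm:shadow}, for large $R$ the function $Y_L$ is close to a single translate $\gamma(\cdot+\theta)$ on all of $[R,L-R]$. Comparison near $t=R$ shows that $\theta$ is close to $\theta_P$ modulo $T$. Comparison near $t=L-R$, using that $\gamma$ is even, shows that $\theta$ is close to $-L-\theta_Q$ modulo $T$. Letting $R\to\infty$ gives the stated convergence.

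Finally, integration of \eqref{eq:poho} gives $3\int_0^LF(Y_L)=L+O(L^{-1})$. The formula for $E$ follows from \eqref{eq:energy}.
\end{proof}

By Lemma~\ref{lm:finite}, the triple $(P,Q,j)$ is uniquely determined when $\max|Y|$ is large. We call it the \emph{label} of $Y$. It is a locally constant function of $(\tau,Y)$.

\section{Topology of the Radial Problem}\label{sec:top}
\subsection{A Degree Count}
For large $j$, the pairs $(\tau,Y)$ with label $(P,Q,j)$ form a compact and relatively open subset of the solution set of \eqref{eq:tau}. Let $d(P,Q,j)\in\Z_2$ be the Leray--Schauder degree, modulo $2$, of the gradient of the energy in $\M_\rad$ around the solutions with this label. By homotopy invariance it does not depend on $\tau$.

\begin{lemma}\label{lm:degree}
For every large integer $n$ there is a label with $j=n/2+O(1)$ and $d(P,Q,j)\ne0$.
\end{lemma}
\begin{proof}
We take $\tau=0$. Along a nonnegative solution of \eqref{eq:profile}, the difference $w=\tilde u-\tilde v$ satisfies
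\[
w''+\Big(\tilde u^2+\tilde u\tilde v+\tilde v^2-b(u^2+v^2)+\frac\chi{4t^2}\Big)w=0.
\]
So either $w\equiv0$, or its zeros are simple and $t^{\chi/2-1}w$ has a nonzero limit at $0$. A positive solution has $w=0$ exactly when $\zeta=\zeta_*:=\sqrt{(\mu_1+b)/(\mu_2+b)}$, and $\zeta_1<\zeta_*<\zeta_2$. Thus along $\gamma$ there are two simple zeros per period, and along every profile there are infinitely many.

Let $\mathcal S_n$ be the set of solutions of \eqref{eq:tau} for which $w>0$ near $0$ and $w$ has exactly $n$ zeros in $(0,1)$. By Proposition~\ref{pr:asym}, for large $j$ the label determines both the initial sign of $w$ and the number of its zeros, which is $2j+O(1)$. To see this, cut $(0,L)$ near its middle at a point where $t+\theta_P\in T\Z$, and compare with $P$ and $Q$ on the two parts. By Sturm comparison, bounded sets of solutions with $w\not\equiv0$ have a bounded number of zeros. For large $n$, therefore, $\mathcal S_n$ is a finite union of full label classes with $j=n/2+O(1)$. It remains to show that its degree is odd.

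\emph{Step 1: shooting in the angle.} Let $\tan\vartheta_*=\zeta_*$. Let $I_n$ be the set of $\vartheta\in(0,\vartheta_*]$ for which $Y_\vartheta$ first reaches $\partial\R_+^2$ at a finite time $t_\vartheta$, with at most $n$ zeros of $w$ in $(0,t_\vartheta)$. Let $Z_n\subset I_n$ be the subset where $Y_\vartheta(t_\vartheta)=0$ and there are exactly $n$ zeros. The rescaling $Y(t)=t_\vartheta Y_\vartheta(t_\vartheta t)$ identifies $Z_n$ with $\mathcal S_n$.

The complement of $I_n$ is open. Indeed, let $\vartheta\notin I_n$. Then either $w$ has $n+1$ simple zeros while $Y_\vartheta$ is positive, or $Y_\vartheta$ blows up while it is positive. The first case includes all profiles and is an open condition. In the second case, $S(Y_\vartheta)$ is very large and increasing at some time, and the same holds for nearby angles. By Lemma~\ref{lm:KO}, $S$ then keeps increasing. The solution cannot reach an axis, since there $F\ge c|Y|^4$, while $F\le\Ham\le C$. Also $\vartheta_*\notin I_n$, because $w\equiv0$ for this angle.

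Every point of $I_n\setminus Z_n$ has a neighbourhood in $I_n\setminus Z_n$. A component that vanishes at $t_\vartheta$ does so transversally. If $Y_\vartheta(t_\vartheta)\ne0$, the number of zeros of $w$ is therefore locally constant. If $Y_\vartheta(t_\vartheta)=0$ after $n'<n$ zeros, nearby solutions leave the quadrant after $n'$ or $n'+1$ zeros, and after exactly $n'$ if they leave through the origin. In the same way, all small $\vartheta$ lie in $I_n\setminus Z_n$ when $n\ge2$, since $Y_0=(u,0)$ and $u$ has a simple first zero.

Hence $Z_n$ is compact in $(0,\vartheta_*)$ and contains the boundary of $I_n$. For $\vartheta$ near $Z_n$, let $\hat t(\vartheta)$ be the simple zero of $w$ near the exit time, and let $g(\vartheta)$ be the value of $u$ at $\hat t(\vartheta)$. Both components are strictly decreasing there. So, near $Z_n$, we have $I_n=\{g\le0\}$ and $Z_n=\{g=0\}$. Since $I_n$ contains all small angles but not $\vartheta_*$, the total degree of $g$ around $Z_n$ is odd.

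\emph{Step 2: the Leray--Schauder degree.} Near the points $(\vartheta,t_\vartheta)$ with $\vartheta\in Z_n$, the function $w$ can replace $t$ as a coordinate. So the map $(\vartheta,t)\mapsto Y_\vartheta(t)$ has odd degree around these points. By scaling, the shooting map $z(Y)\mapsto Y(1)$ has odd degree around $\mathcal S_n$.

Choose a small regular value $\xi$ of the shooting map. The problem with boundary condition $Y(1)=\xi$ then has an odd number of solutions near $\mathcal S_n$, all nondegenerate. After subtracting a small smooth radial extension of the boundary value, these solutions are the zeros of a small compact perturbation of the gradient of the energy in $\M_\rad$. Hence the Leray--Schauder degree around $\mathcal S_n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radial}]
Existence follows from Lemma~\ref{lm:degree}, applied at $\tau=1$. By Proposition~\ref{pr:asym}, $(3E/2\pi)^{1/4}=L_j(P,Q)+o(1)$, and by Lemma~\ref{lm:finite} there are finitely many pairs $(P,Q)$.
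\end{proof}

\subsection{Separation of the Labels}
Different labels may have almost the same energy, so their degrees could cancel. We now show that their contributions to homology cannot. From here on $\tau=1$. Fix a pair $(P,Q)$, write $L=L_j(P,Q)$, and define on $\M_\rad$
\[
K(U)=\int_0^2\Big(|Y_L(t)-P(t)|^4+|Y_L(L-t)-Q(t)|^4\Big)\,dt.
\]
Since $|Y|^4dt=|U|^4r\,dr$, this is a $C^2$ functional with compact gradient.

\begin{lemma}\label{lm:sep}
For every sufficiently small $\rho>0$ there is $s_0>0$ such that the following holds for all large $j$. If $|s|\le s_0$, the functional $E-sL^3K$ has no critical point on $\N\cap\M_\rad$ with
\[
\big|E-\tfrac{2\pi}3L^4\big|\le L^3\qquad\text{and}\qquad\rho\le K\le3\rho.
\]
\end{lemma}
\begin{proof}
We begin with a compactness remark. Consider regular solutions of
\[
Z''+\nabla F(Z)+\frac\chi{4t^2}Z=f\qquad\text{on }(0,2],
\]
with $Z$ bounded in $L^4$ and $f$ bounded in $L^{4/3}$. If $\chi=0$, then $Z''$ is bounded in $L^{4/3}$. If $\chi=1$, the Laplacian of $r^{-1/3}Z$ is bounded in $L^{4/3}$ of the corresponding disc. In both cases, along a subsequence, $t^{\chi/2-1}Z$ converges uniformly on $(0,2]$ and $Z'$ converges uniformly on $[1,2]$.

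Suppose now that $\tilde P$ and $\tilde Q$ are regular solutions on $(0,2]$ of the equations for $P$ and $Q$, with
\begin{equation}\label{eq:near}
\int_0^2|\tilde P-P|^4+|\tilde Q-Q|^4\le4\rho.
\end{equation}
By the remark, if $\rho$ is small, then $\tilde P$, $\tilde Q$ and their initial data are positive. By Lemma~\ref{lm:finite} we may also assume that $(P,Q)$ is the only pair of profiles satisfying \eqref{eq:near}.

If the lemma fails for such a $\rho$, there are critical points $U$ as described with $j\to\infty$ and $s\to0$. With a Lagrange multiplier $\theta$ for the constraint $\|U\|^2-4\Phi(U)=0$, they satisfy
\begin{equation}\label{eq:lagr}
(1-2\theta)U-(1-4\theta)\nabla\Phi(U)=sL^3\nabla K(U).
\end{equation}
Testing with $U$ gives $8\theta E(U)=sL^3K'(U)U$, so $\theta=O(s/L)$. Let $Z=\nu Y_L$, where $\nu^2=(1-4\theta)/(1-2\theta)\to1$. Then
\[
Z''+\nabla F(Z)-A_LZ=f,
\]
where $f$ is supported in $[0,2]\cup[L-2,L]$ and tends to zero in $L^{4/3}$. By the remark, along a subsequence $Z$ and $Z(L-\cdot)$ converge on $(0,2]$ to solutions $\tilde P$ and $\tilde Q$ satisfying \eqref{eq:near}. Thus $Z$ is positive on $(0,2]\cup[L-2,L)$. Testing with the negative parts gives $Z\ge0$ everywhere.

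Let $N$ be the maximum of $|Z|$ on $[2,L-2]$. The Cauchy data at the ends of this interval are bounded, so $\Ham\le C(1+N^2)$ on it by \eqref{eq:H}. If $S(Z)$ attains its maximum at an interior point, Lemma~\ref{lm:KO} gives $N\le C(1+N^{1/2})$. So $N$ is bounded in every case. Integrating \eqref{eq:poho} over $[2,L-2]$ and using \eqref{eq:energy}, we get
\[
L\,\Ham(L-2)+O(1)=3\int_0^LF(Z)=\frac{3\nu^4E(U)}{2\pi L^3}=L+o(L).
\]
Hence $\Ham(L-2)\to1$. By \eqref{eq:H}, $\tilde P$ and $\tilde Q$ extend to profiles. So $(\tilde P,\tilde Q)=(P,Q)$ and $K(U)\to0$, which contradicts $K(U)\ge\rho$.
\end{proof}

\subsection{Nontrivial Homology}
We need two facts about isolated invariant sets of a flow on a manifold. The homology Conley index of a disjoint union is the direct sum of the indices \cite{Co}. The Euler characteristic of the index equals, up to sign, the degree of the vector field in an isolating neighbourhood \cite{Mc}.

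\begin{proof}[Proof of Proposition~\ref{pr:window}]
Take a label $(P,Q,j)$ with $j$ large and $d(P,Q,j)\ne0$, and put $L=L_j(P,Q)$. By Lemma~\ref{lm:degree} these numbers $L$ form an unbounded set with bounded gaps. So it suffices to construct $c_0,\dots,c_3$ within $L^3$ of $\bar c=\frac{2\pi}3L^4$, with $c_1-c_0$ and $c_3-c_2$ at least a fixed multiple of $L^3$.

Choose $\rho$ and $s_0$ as in Lemma~\ref{lm:sep} and its proof, uniformly over the finitely many pairs of profiles. The numbers $L_{j'}(P',Q')$ form a finite union of arithmetic progressions with difference $T$, so distinct ones are uniformly separated. By Proposition~\ref{pr:asym} there is a fixed $\eps\in(0,\min\{1,s_0\rho\})$ such that all radial critical values within $\eps L^3$ of $\bar c$ equal $\bar c+o(L^3)$. Put
\[
c_0=\bar c-\eps L^3,\quad c_1=\bar c-\tfrac\eps4L^3,\quad c_2=\bar c+\tfrac\eps4L^3,\quad c_3=\bar c+\eps L^3.
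\]
Then (a) holds. By Proposition~\ref{pr:asym}, the radial critical points with label $(P,Q,j)$ have energy in $(c_1,c_2)$ and $K=o(1)$. All other radial critical points with energy in $[c_1,c_2]$ have a different pair of profiles, and so $K>3\rho$.

Let $m$ be large, and work on the manifold $\N\cap V_\rad^m$. Consider its compact subset
\[
\mathcal B=\{c_1\le E\le c_2,\ \rho\le K\le3\rho\}.
\]
For $|s|\le s_0$, the differential $dE-sL^3dK$ does not vanish on $\mathcal B$. Otherwise \eqref{eq:lagr} would hold with $\Pi_m$ applied to both gradients. By compactness of the gradients, letting $m\to\infty$ would then contradict Lemma~\ref{lm:sep}.

By separation of convex sets, at each point of $\mathcal B$ there is a tangent vector $X$ with
\begin{equation}\label{eq:field}
dE(X)<-s_0L^3\,|dK(X)|.
\end{equation}
This condition is open and convex in $X$. A partition of unity gives a $C^1$ vector field $X$ that satisfies \eqref{eq:field} on $\mathcal B$, has $dE(X)<0$ away from the critical points, and equals the negative gradient of $E$ outside a small neighbourhood of $\mathcal B$.

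Let $\mathcal I$ be the union of the complete orbits of $X$ that lie in $\{c_1\le E\le c_2\}$. This is an isolated invariant set, and its homology Conley index is the group in (b). Suppose that an orbit in $\mathcal I$ meets $\{K=2\rho\}$. It cannot go on to reach $K=\rho$ or $K=3\rho$, since by \eqref{eq:field} this would lower $E$ by at least $s_0\rho L^3>c_2-c_1$. So it remains in $\mathcal B$, where $E$ decreases at a uniform rate. This is impossible. Hence $\mathcal I$ is the disjoint union of the two isolated invariant sets
\[
\mathcal I_-=\mathcal I\cap\{K<2\rho\},\qquad\mathcal I_+=\mathcal I\cap\{K>2\rho\}.
\]

The Euler characteristic of the index of $\mathcal I_-$ is, up to sign, the degree of the gradient of $E$ on $\N\cap V_\rad^m$ around the critical points with $c_1<E<c_2$ and $K<2\rho$. For $U\in\N$ we have $E(sU)=(2s^2-s^4)E(U)$. So this degree agrees, up to sign, with the Brouwer degree of the gradient of $E$ in $V_\rad^m$ around the same points. For large $m$ the latter equals the corresponding Leray--Schauder degree in $\M_\rad$, which is odd because $d(P,Q,j)\ne0$.

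Thus the index of $\mathcal I_-$ is a nonzero direct summand of the group in (b). This proves the proposition, and with it Theorem~\ref{th:main}.
\end{proof}

\section{Extensions}\label{sec:ext}
The argument allows trapping potentials, such as the harmonic one.

\begin{theorem}
Theorems~\ref{th:main} and~\ref{th:radial} and Corollary~\ref{co:main} remain true if $\lambda_1$ and $\lambda_2$ are replaced by arbitrary nonnegative radial functions $\lambda_i(r)$ of class $C^1[r_0,r_1]$.
\end{theorem}
\begin{proof}
Build the $i$-th component of $V^m$ from the eigenfunctions of $-\Delta+\lambda_i(r)$. The estimate $\|U_s\|^2\le(1+Cs)\|U\|^2$ in Lemma~\ref{lm:contract} still holds, by the Lipschitz continuity of $\lambda_i$ and the Poincar\'e inequality. The matrix $a(t)$ of Section~\ref{sec:rad} is still of class $C^1[0,1]$. Apart from nonnegativity and the scalar a priori bound, which also persists, nothing else about $\lambda_i$ was used.
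\end{proof}

\begin{remark}
Dimension two enters in an essential way through Lemma~\ref{lm:smith}. The chain $D_k\subset D_{2k}\subset D_{4k}\subset\cdots$ leads to the radial functions in steps of index two. There is no such chain in $O(3)$, and we do not know whether the analogue of Corollary~\ref{co:main} holds in a three-dimensional ball.
\end{remark}

\begin{remark}
At $\beta=-\sqrt{\mu_1\mu_2}$ we have $p+q=1$, and Lemma~\ref{lm:KO} fails. This endpoint is covered in \cite{HLW} when the coefficients are symmetric, but not here in general. Unlike \cite{HLW}, we also do not exclude that a solution obtained in $\M_k$ is invariant under the rotation through $\pi/k$. Prescribing the minimal period, treating more than two components, and passing to domains without rotational symmetry are not achieved by our method.
\end{remark}

\end{document}
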